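\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sing}{Sing}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newtheorem*{thmdg}{Theorem DG}
\newtheorem*{thmd}{Theorem D}

\title[Locally Stein Riemann domains]{Envelopes of holomorphy of locally Stein Riemann domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32E40; 32D10; 32D26; 32C20}
\keywords{Levi problem, envelopes of holomorphy, Riemann domains, Stein spaces, tempered holomorphic functions}

\begin{document}

\begin{abstract}
A locally Stein unramified Riemann domain over a singular Stein space need not be Stein. We show that Steinness can fail only over a subvariety of codimension at least two which depends on the base alone. Off this subvariety global holomorphic functions separate points, and hulls of compact sets are proper over the base. The domain may be singular, non-normal and infinitely sheeted, and the codimension is sharp. It follows that every such domain is a domain of holomorphy, so that it has an envelope of holomorphy only if it is Stein. This settles a problem of Col\c{t}oiu and Joi\c{t}a which was previously solved for non-singular domains. We also answer their question on separation of points for normal domains whose singularities are log terminal outside a discrete set.
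\end{abstract}

\maketitle

\centerline{0. Introduction}

\bigskip

By the theorems of Oka \cite{Oka} and of Docquier and Grauert \cite{DG}, a locally Stein unramified Riemann domain over a Stein manifold is Stein. For a singular base the corresponding question remained open for a long time. The answer is positive if the singularities are isolated. This was proved by Andreotti and Narasimhan \cite{AN} for open subsets and by Col\c{t}oiu and Diederich \cite{CD2} for Riemann domains. It is also positive in dimension two \cite{AN}, \cite{CJ}. Recently Kusakabe and Ohsawa \cite{KO} showed that it is negative in dimension three and higher. So one would like to know which properties of Stein spaces a locally Stein domain retains.

Col\c{t}oiu and Joi\c{t}a posed two problems of this kind \cite[Problems 2 and 3]{CJ}. Do holomorphic functions separate the points of a locally Stein unramified Riemann domain over a Stein space? If such a domain has an envelope of holomorphy, must it be Stein? Kusakabe and Ohsawa answered both questions affirmatively for domains without singular points, that is, for domains which lie over the regular part of the base \cite[Corollaries 1.2 and 1.3]{KO}. They proved an interpolation theorem for discrete sets which are finite over the base. For open subsets of normal Stein spaces it was known from the work of Forn\ae ss and Narasimhan \cite{FN} and of Preda \cite{Pr} that there are holomorphic functions which are unbounded near a regular boundary point.

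All these results come from $L^2$-estimates on the regular part. A function obtained in this way becomes holomorphic at the singular points after multiplication by a function from the base. In general the factor vanishes on the singular locus, and then the product gives no information there. Moreover, square integrable functions tend to zero along infinite fibres which stay away from the boundary, so their growth does not control the number of sheets of a hull.

We prove here that a locally Stein domain has the properties of a Stein space over the complement of a fixed subvariety of codimension two. No assumption is made on the singularities or on the number of sheets. As a consequence, the problem on envelopes of holomorphy is solved in full generality. For the problem on separation of points our answer is partial. It is affirmative off the exceptional subvariety, and also at log terminal points and at isolated normal singularities. The remaining case is left open (see Question 1).

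We work with holomorphic functions of polynomial growth with respect to the boundary distance. This class, and the cut-off method for extending its members from a hypersurface, go back to H\"ormander \cite{H}; see also \cite{BT}, and \cite{JP} for Riemann domains. Removing poles by a factor from the base is the device of \cite{FN} and \cite{Pr}. The passage from separation and convexity to the statement on envelopes follows \cite{CD1}, \cite[Remark 2]{CJ} and \cite{KO}. For a normal base the separation of regular points can also be extracted from \cite{KO}. The new points are the compactness of hulls with no bound on the number of sheets, and the construction of functions which do not vanish along the singular hypersurface of a non-normal domain.

\section{Statement of results}

Complex spaces are reduced, Hausdorff and second countable. Throughout, $Y$ is a Stein space of pure dimension $n\ge 2$. (In dimension one all the domains considered below are Stein.)

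\begin{definition}
A domain over $Y$ is a complex space $X$ together with a locally biholomorphic mapping $p:X\to Y$. It is locally Stein if each point of $Y$ has an open neighbourhood $U$ for which $p^{-1}(U)$ is Stein.
\end{definition}

We do not require $X$ to be connected. For a compact set $K\subset X$ we denote by $\widehat K$ its hull with respect to $\OO(X)$.

Let $\nu:Y^\nu\to Y$ be the normalization. Put $Z=\Sing Y$ and $W=\nu^{-1}(Z)$, both with their reduced structure.

\begin{definition}
A point $y\in Y$ is ordinary if it is a regular point, or if the following holds. Near $y$ the set $Z$ is a manifold of dimension $n-1$, and near each point of $\nu^{-1}(y)$ the space $Y^\nu$ is a manifold in which $W$ is a smooth hypersurface mapped biholomorphically by $\nu$ onto an open subset of $Z$. The set of points which are not ordinary is denoted by $\Sigma$.
\end{definition}

The set $\Sigma$ is the union of $\Sing Z$, of the components of $Z$ of dimension less than $n-1$, and of the images under $\nu$ of three sets. These are $\Sing Y^\nu$, the union of the components of $W$ of dimension less than $n-1$, and the set where $\nu|W$ is not an immersion. Since $\nu$ is finite, $\Sigma$ is a closed analytic set of dimension at most $n-2$. If $Y$ is normal then $\Sigma=\Sing Y$.

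The main result is as follows.

\begin{theorem}
Let $p:X\to Y$ be a locally Stein domain.
\begin{itemize}
\item[(a)] If $x_1\ne x_2$ are points of $X$ and $p(x_1)\notin\Sigma$, then $f(x_1)\neq f(x_2)$ for some $f\in\OO(X)$.
\item[(b)] For all compact sets $K\subset X$ and $L\subset Y\setminus\Sigma$ the set $\widehat K\cap p^{-1}(L)$ is compact.
\end{itemize}
\end{theorem}

\noindent{\bf Example.} The codimension of $\Sigma$ cannot be improved. By \cite[Theorem 1.6]{KO} there is a normal Stein surface $Y_0$ with one singular point $o$ such that the non-Stein manifold $E$ of C\oe ur\'e and Loeb \cite{CL} is a locally Stein domain over $Y=\C^*\times Y_0$, and is a covering of the regular part. By (a) the manifold $E$ is holomorphically separable. Hence some compact set $K\subset E$ has non-compact hull. The projection of $\widehat K$ is relatively compact in $Y$. So $\widehat K$ contains a sequence without limit points in $E$ whose projection converges, and by (b) the limit lies in $\Sigma=\C^*\times\{o\}$. The flow $(w,y)\mapsto(e^cw,y)$, $c\in\C$, lifts to automorphisms of the covering $E$. Therefore the conclusion of (b) fails over every point of the curve $\Sigma$.

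\medskip

The first corollary extends the results of \cite{FN} and \cite{Pr} mentioned above to Riemann domains. In contrast to \cite{KO}, the discrete set may contain infinitely many points over a compact subset of the base.

\begin{corollary}
Let $p:X\to Y$ be a locally Stein domain. Let $D\subset X$ be a closed discrete set such that the closure of $p(D)$ does not meet $\Sigma$. Then every function on $D$ is the restriction of a holomorphic function on $X$.
\end{corollary}

We turn to envelopes of holomorphy.

\begin{definition}
An extension of a domain $p:X\to Y$ is a domain $q:\tilde X\to Y$ together with a holomorphic mapping $\tau:X\to\tilde X$, $q\circ\tau=p$, such that $\tau(X)$ meets every irreducible component of $\tilde X$ and each $f\in\OO(X)$ has the form $\tilde f\circ\tau$ with $\tilde f\in\OO(\tilde X)$.

An extension for which $\tilde X$ is Stein is an envelope of holomorphy. We call $X$ a domain of holomorphy if $\tau$ is biholomorphic for every extension.
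\end{definition}

For a Stein space $\tilde X$ the condition on the irreducible components is equivalent to the uniqueness of $\tilde f$. So this is the notion of envelope used in \cite{KO}.

\begin{corollary}
Every locally Stein domain over $Y$ is a domain of holomorphy.
\end{corollary}

This gives the answer to \cite[Problem 3]{CJ}.

\begin{corollary}
A locally Stein domain over $Y$ has an envelope of holomorphy if and only if it is Stein.
\end{corollary}

The second theorem concerns separation over $\Sigma$. Recall that a normal point is log terminal if some reflexive power $\mathcal K^{[r]}$ of the canonical sheaf has a local generator $\sigma$ at this point, and the volume form $|\sigma|^{2/r}$ is integrable near the point. Regular points and quotient singularities are log terminal.

\begin{theorem}
Let $p:X\to Y$ be a locally Stein domain. Let $y$ be a normal point of $Y$ such that all points of a punctured neighbourhood of $y$ are log terminal. Then holomorphic functions on $X$ separate the points of $p^{-1}(y)$.
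\end{theorem}

\begin{corollary}
Let $X$ be a locally Stein domain over $Y$. Suppose that $X$ is normal and has only log terminal singularities outside a closed discrete set. Then $X$ is holomorphically separable.
\end{corollary}

Corollary 4 makes no assumption on the singularities of $Y$ outside $p(X)$. The following case of \cite[Problem 2]{CJ} is not decided by our method.

\begin{question}
Do holomorphic functions on a locally Stein domain separate the points over every $y\in\Sigma$? For instance, is this so if $Y$ is the product of a curve and the cone over a compact curve of genus at least two?
\end{question}

\section{Tempered functions on Riemann domains over Euclidean space}

Besides Cartan's Theorems A and B and standard facts on coherent sheaves and normalization (see \cite{GR}), we use the following two results. The first is due to Docquier and Grauert \cite{DG}.

\begin{thmdg}
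A locally Stein domain over a Stein manifold is Stein.
\end{thmdg}

The second is Demailly's $L^2$-estimate \cite[Th\'eor\`eme 5.1]{De}, applied to the anticanonical bundle. We write $d\lambda$ for Lebesgue measure in holomorphic coordinates.

\begin{thmd}
Let $M$ be a Stein manifold with a K\"ahler form $\omega$, not necessarily complete. Let $\mu$ be a measure on $M$ which locally has the form $e^{-\psi}d\lambda$, where $\psi$ is plurisubharmonic and $i\partial\dbar\psi\ge\omega$. Then for each $\dbar$-closed $(0,1)$-form $v$ with $\int|v|_\omega^2\,\mu<\infty$ there is a function $u$ such that $\dbar u=v$ and $\int|u|^2\mu\le C\int|v|^2_\omega\,\mu$. Here $C$ is an absolute constant.
\end{thmd}

In this section $M$ is a Stein manifold with a locally biholomorphic mapping $z:M\to\C^d$, $d\ge1$. For $a\in M$ let $r(a)$ be the supremum of the radii $r$ for which the ball of radius $r$ about $z(a)$ lifts to a neighbourhood $B(a,r)$ of $a$. Since $M$ is Stein, $-\log r$ is plurisubharmonic (see \cite{JP}). Put
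\[
\delta=\delta_M=\min\bigl(r,\,(1+|z|^2)^{-1/2}\bigr).
\]
Then $0<\delta\le1$ and $|z|\le1/\delta$, the function $-\log\delta$ is plurisubharmonic, and
\[
|\delta(a)-\delta(b)|\le|z(a)-z(b)|\qquad\text{for } b\in B(a,\delta(a)).
\]
For an integer $N\ge0$ let $H_N(M)$ be the Hilbert space of holomorphic functions with
\[
\|f\|_N^2=\int_M|f|^2\delta^N d\lambda<\infty .
\]
Denote by $e_a$ the functional $f\mapsto f(a)$. The mean value inequality and the Cauchy estimates on $B(a,\delta(a)/2)$ give
\begin{equation}\label{point}
|f(a)|+\delta(a)|df(a)|\le C\,\delta(a)^{-d-N/2}\|f\|_N .
\end{equation}

Let $\varphi$ be plurisubharmonic on $M$. Apply Theorem D with $\omega=i\partial\dbar\log(1+|z|^2)$ and $\mu=e^{-\varphi}(1+|z|^2)^{-2}d\lambda$. Since $\omega\ge(1+|z|^2)^{-2}\,i\partial\dbar|z|^2$ and $\delta^4\le(1+|z|^2)^{-2}$, the equation $\dbar u=v$ has a solution with
\begin{equation}\label{hor}
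\int_M|u|^2e^{-\varphi}\delta^4\,d\lambda\le C\int_M|v|^2e^{-\varphi}\,d\lambda,
\end{equation}
whenever $\dbar v=0$ and the right hand side is finite.

\begin{lemma}
For each integer $s\ge0$ there are numbers $N$ and $C$ with the following property. For every $a\in M$ there is $f\in H_N(M)$ such that $f(a)=1$, $f$ vanishes at all other points over $z(a)$, and $\|f\|_N\le C\delta(a)^s$. In particular, the norm of $e_a$ on $H_N(M)$ is at least $C^{-1}\delta(a)^{-s}$.
\end{lemma}

\begin{proof}
Take a smooth function $0\le\chi\le1$ supported in $B(a,\delta(a)/2)$, equal to $1$ on $B(a,\delta(a)/4)$, with $|d\chi|\le C/\delta(a)$. Put $N_0=2s+2d+2$ and $\varphi=-N_0\log\delta+2d\log|z-z(a)|$. By \eqref{hor} there is a solution of $\dbar u=\dbar\chi$ with
\[
\int_M|u|^2\,\delta^{N_0+4}\,|z-z(a)|^{-2d}\,d\lambda\le C\,\delta(a)^{N_0-2}.
\]
The function $u$ is holomorphic near each point over $z(a)$, and the convergence of the integral forces it to vanish there. Hence $f=\chi-u$ is holomorphic and has the required values. Finally,
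\[
|z-z(a)|\le\frac1\delta+\frac1{\delta(a)}\le\frac{2}{\delta\,\delta(a)}.
\]
So with $N=N_0+2d+4$ we obtain $\|f\|_N^2\le C\delta(a)^{N_0-2d-2}=C\delta(a)^{2s}$.
\end{proof}

Boundedness of the functionals $e_a$ keeps the points $a$ away from the boundary, but it does not keep them on finitely many sheets. The next lemma shows that compactness of the functionals does both.

\begin{lemma}
Let $a_j$ be a sequence in $M$. Suppose that for every $N$ the functionals $e_{a_j}$ form a relatively compact subset of the dual space $H_N(M)^*$. Then $a_j$ has a convergent subsequence.
\end{lemma}

\begin{proof}
Take $N$ from Lemma 1 with $s=1$. The norms of the $e_{a_j}$ are bounded from above, so $\delta(a_j)\ge c$ for some $c>0$. By the same lemma the norms are bounded from below by a positive constant.

Suppose there is no convergent subsequence. Then the balls $B(a_j,c/4)$ leave every compact subset of $M$. Indeed, if points $b_j\in B(a_j,c/4)$ converged along a subsequence to $b$, then $\delta(b)\ge 3c/4$, and infinitely many $a_j$ would lie in the relatively compact set $B(b,c/2)$. Hence for each $f\in H_N(M)$
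\[
|f(a_j)|^2\le C\int_{B(a_j,c/4)}|f|^2\delta^N\,d\lambda\longrightarrow0 .
\]
Thus $e_{a_j}\to0$ weakly, and by relative compactness also in norm. This contradicts the lower bound.
\end{proof}

\section{Plan of proof of Theorem 1}

Fix an ordinary point $y\in Y$. We first choose coordinates which are valid on the complement of a hypersurface. For $h\in\OO(Y)$, a subscript $h$ denotes the part of a space which lies over $Y_h=\{h\neq0\}$. A function and its pull-backs are denoted by the same letter.

\begin{lemma}
There are a holomorphic mapping $t:Y\to\C^{n-1}$, functions $g\in\OO(Y^\nu)$ and $h\in\OO(Y)$ with $h(y)\ne0$, and an integer $k\geq 1$ with the following properties. Put $\Phi=(t,g):Y^\nu\to\C^n$.
\begin{itemize}
\item[(i)] For each holomorphic germ $\zeta$ on $Y^\nu$ the form $h\,d\zeta$ is a linear combination of $d\Phi_1,\dots,d\Phi_n$ with holomorphic coefficients. In particular, $Y^\nu_h$ is a manifold on which $\Phi$ is locally biholomorphic.
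\item[(ii)] In $Y^\nu_h$ the zero set of $g$ equals $W_h$. The set $Z_h$ is empty or is a manifold of dimension $n-1$ on which $t$ is locally biholomorphic, and $\nu:W_h\to Z_h$ is an unramified covering of finite degree.
\item[(iii)] Over $Y_h$ we have $g^k\,\nu_*\OO_{Y^\nu}\subset\OO_Y$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose $y\in Z$. By Cartan's theorems we can choose $t$ so that it gives coordinates on $Z$ at $y$. We can also choose $g$ vanishing on $W$ and generating the ideal of $W$ at the finitely many points of $\nu^{-1}(y)$. Since $y$ is ordinary, $\Phi$ is locally biholomorphic at these points. The zero set in $Y^\nu$ of the conductor ideal is contained in $W$. So by the Nullstellensatz (iii) holds at $y$ for some $k$.

If $y$ is a regular point, choose $t$ and $g$ so that $g$ vanishes on $W$, $g(y)\ne0$, and $\Phi$ gives coordinates at $y$. Put $k=1$.

In both cases the direct image of the sheaf of relative differentials of $\Phi$ is a coherent sheaf on $Y$ which vanishes at $y$. Take a global section $h_1$ of its annihilator with $h_1(y)\neq0$. Consider the union of the following closed analytic subsets of $Y$:
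\begin{itemize}
\item $\Sigma$ and the irreducible components of $Z$ which do not contain $y$;
\item the set where $t|Z$ is not an immersion;
\item the images of the irreducible components of $\{g=0\}$ which are not contained in $W$;
\item the support of the coherent sheaf $(g^k\nu_*\OO_{Y^\nu}+\OO_Y)/\OO_Y$.
\end{itemize}
The union does not contain $y$. Take $h_2\in\OO(Y)$ vanishing on it with $h_2(y)\ne0$, and put $h=h_1h_2$.
\end{proof}

Let $p:X\to Y$ be a locally Stein domain. Its normalization $X^\nu=X\times_YY^\nu$ is a locally Stein domain over $Y^\nu$. We write $\nu$ also for the finite mapping $X^\nu\to X$. Put
\[
\Omega=X^\nu_h,\qquad S=p^{-1}(Z_h).
\]
These are locally Stein domains over the Stein manifolds $Y^\nu_h$ and $Z_h$. By Theorem DG they are Stein. Section 2 applies to $\Omega$ with the projection $\Phi$, and to $S$ with the projection $t$.

Denote by $\A_N$ the space of holomorphic functions on $X_h$ whose pull-back belongs to $H_N(\Omega)$. It is a closed subspace of $H_N(\Omega)$. The proof of the theorem rests on two propositions. The first one turns elements of $\A_N$ into functions on all of $X$, and the second one supplies elements of $\A_N$.

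\begin{proposition}
There is a function $h_0\in\OO(Y)$ with $h_0(y)\neq0$ such that for all $N$ and all $F\in\A_N$ the function $T_NF=h_0h^{2n+N+1}F$, extended by zero, is holomorphic on $X$. The operator $T_N:\A_N\to\OO(X)$ is continuous.
\end{proposition}

\begin{proposition}
Multiplication by $g^k$ is a bounded operator from $H_N(\Omega)$ to $\A_{N+2k}$. Moreover, there is a bounded linear operator $E_N:H_N(S)\to\A_{N+4k+6}$ such that $(E_Nf)|S=f$.
\end{proposition}

\noindent{\it Deduction of Theorem 1 from the propositions.}

(a) Put $y=p(x_1)$. If $p(x_2)\neq y$, a function from $Y$ separates the points. Let $p(x_2)=y$. If $y$ is regular, then $x_1$ and $x_2$ are points of $\Omega$ with the same projection. Lemma 1 gives $f\in H_N(\Omega)$ with $f(x_1)=1$ and $f(x_2)=0$. Since $g(y)\ne0$, the function $T_{N+2k}(g^kf)$ separates $x_1$ and $x_2$. If $y\in Z$, apply Lemma 1 on $S$ instead and take $T_{N+4k+6}E_Nf$.

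(b) Let $x_j\in\widehat K$ be a sequence such that $p(x_j)$ converges to an ordinary point $y$. We have to find a subsequence which converges in $X$. We may assume that $|h_0h|\geq c>0$ at all the points $x_j$. Then
\[
|F(x_j)|\le C_N\max_K|T_NF|,\qquad F\in\A_N .
\]
By Proposition 1 and Montel's theorem the operator $F\mapsto (T_NF)|K$ from $\A_N$ to $C(K)$ is compact. Hence so is its adjoint. By the Hahn--Banach theorem the evaluations at the $x_j$ lie in the image of a bounded set under the adjoint. So they form a relatively compact subset of $\A_N^*$, for every $N$.

Choose $a_j\in\Omega$ with $\nu(a_j)=x_j$. Proposition 2 shows that for every $N$
\begin{align}
&\text{the functionals } g(a_j)^k\,e_{a_j} \text{ are relatively compact in } H_N(\Omega)^*,\label{c1}\\
&\text{the functionals } f\mapsto (E_Nf)(x_j) \text{ are relatively compact in } H_N(S)^*.\label{c2}
\end{align}

Suppose $y$ is regular. Then $g(a_j)\to g(y)\ne0$. By \eqref{c1} and Lemma 2 a subsequence of $a_j$ converges, and we are done.

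Suppose $y\in Z$. Then $\eps_j=|g(a_j)|$ tends to zero. Put $\delta_j=\delta_\Omega(a_j)$. By \eqref{c1} and Lemma 1 we have $\eps_j^k\le C_s\delta_j^{2ks}$ for each $s$. Hence $(\eps_j\delta_j^{-s})^{2k}\le C_s\eps_j^k$, so that
\begin{equation}\label{small}
\eps_j\delta_j^{-s}\to0\qquad\text{for every } s.
\end{equation}
In particular, for large $j$ the ball $B(a_j,\delta_j/2)$ contains a point $b_j$ with coordinates $(t(a_j),0)$. Put $z_j=\nu(b_j)\in S$. Apply \eqref{point} to $E_Nf$ along the segment from $a_j$ to $b_j$. We get
\[
|(E_Nf)(x_j)-f(z_j)|\le C\,\eps_j\delta_j^{-s}\,\|f\|_N ,\qquad f\in H_N(S),
\]
with an exponent $s$ which does not depend on $j$ and $f$. By \eqref{c2} and \eqref{small} the functionals $e_{z_j}$ are relatively compact in $H_N(S)^*$ for every $N$. By Lemma 2 a subsequence of $z_j$ converges in $S$. Since $\nu:\Omega\to X_h$ is proper, a further subsequence of $b_j$ converges to a point $b\in\Omega$. The point $a_j$ is joined to $b_j$ by a lifted segment of length $\eps_j\to0$. Hence $a_j\to b$ and $x_j\to\nu(b)$ along this subsequence. \hfill$\square$

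\section{Extension across the zero set of $h$}

The domain $\Omega$ has two kinds of boundary. One is inherited from $X$, and the other was created by removing the zero set of $h$. Near the latter the function $\delta_\Omega$ decays at a rate which is the same on all sheets.

\begin{lemma}
Let $a_0\in X^\nu$ and $h(a_0)=0$. Then there is $c>0$ such that $\delta_\Omega(a)\ge c|h(a)|^2$ for all $a\in\Omega$ close to $a_0$.
\end{lemma}

\begin{proof}
Embed a small neighbourhood $U$ of $a_0$ as a closed subspace of a ball by functions $\zeta=(\zeta_1,\dots,\zeta_l)$ with $\zeta(a_0)=0$. Since $X^\nu\to Y^\nu$ is locally biholomorphic, Lemma 3 (i) applies on $U$. So we may assume that on $U\setminus\{h=0\}$
\[
|h\,d\zeta|\le C|d\Phi|,\qquad |h\,dh|\le C|d\Phi| .
\]
Take $a\in\Omega$ close to $a_0$. Let $\gamma(s)$ be the lift, starting at $a$, of a straight segment issuing from $\Phi(a)$ and parametrized by arc length.

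As long as $\gamma$ remains in $U\setminus\{h=0\}$, the derivative of $h^2\circ\gamma$ is bounded by $2C$. Hence $|h(\gamma(s))|\ge|h(a)|/2$ for $s\le c|h(a)|^2$, where $c=1/(4C)$. For these values of $s$ the first inequality gives $|\zeta(\gamma(s))-\zeta(a)|\le|h(a)|/2$. So $\gamma$ stays in a compact subset of $U\setminus\{h=0\}$, and it is defined for all $s\le c|h(a)|^2$.

This holds in every direction, so the ball of radius $c|h(a)|^2$ about $\Phi(a)$ lifts. Since $\Phi$ is bounded near $a_0$, the lemma follows.
\end{proof}

\noindent{\it Proof of Proposition 1.} Consider the subsheaf $\mathcal T$ of $\nu_*\OO_{Y^\nu}/\OO_Y$ formed by the sections supported in $\{h=0\}$. By the Nullstellensatz it is the increasing union of the kernels of multiplication by the powers of $h$. Such a union is locally stationary, so $\mathcal T$ is coherent. Its stalk at $y$ is zero. Choose a global section $h_0$ of its annihilator with $h_0(y)\neq0$.

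Let $F\in\A_N$. By \eqref{point} and Lemma 4 we have $|F|\le C|h|^{-2n-N}$ near each point of $X^\nu$ at which $h$ vanishes. Hence $G=h^{2n+N+1}F$, extended by zero, is continuous on $X^\nu$. It vanishes on the components on which $h$ is identically zero. On the other components it is holomorphic by Riemann's extension theorem for normal spaces.

The class of $G$ in $\nu_*\OO_{X^\nu}/\OO_X$ vanishes on $X_h$, because $F$ is holomorphic there. Since $p$ is locally biholomorphic, this class is a section of the pull-back of $\mathcal T$. So it is annihilated by $h_0$, which means that $h_0G\in\OO(X)$.

Convergence in $\A_N$ implies pointwise convergence on $X_h$. Therefore $T_N$ has closed graph and is continuous. \hfill$\square$

\section{Extension from the singular hypersurface}

\noindent{\it Proof of Proposition 2.} Write $\delta=\delta_\Omega$. The first assertion follows from Lemma 3 (iii) and the inequality $|g|\le1/\delta$.

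For the second assertion it is not enough to extend a function from $S$ to $\Omega$. The extension has to descend to $X_h$, and for this we prescribe it up to order $k$. Put $\tilde S=\nu^{-1}(S)$. By Lemma 3 (ii) this is the zero set of $g$ in $\Omega$, and $\nu:\tilde S\to S$ is a finite covering which commutes with $t$.

Let $b\in\tilde S$. The slice $\{g=0\}$ of a ball $B(b,r)$ is mapped by $\nu$ onto a ball of the same radius in $S$. Also $|\Phi(b)|=|t(b)|$. Hence $\delta(b)\le\delta_S(\nu(b))$, and for $f\in H_N(S)$
\begin{equation}\label{pull}
\int_{\tilde S}|f\circ\nu|^2\delta^N\,d\lambda\le C\|f\|_N^2 .
\end{equation}

Consider the neighbourhood $V=\{|g|<\delta/2\}$ of $\tilde S$. For $a\in V$ let $\pi(a)$ be the point of $B(a,\delta(a))$ with coordinates $(t(a),0)$. The mapping $\pi:V\to\tilde S$ is holomorphic, and $\delta(a)\le2\delta(\pi(a))$. By uniqueness of lifts of segments, the local isometry $(\pi,g):V\to\tilde S\times\{|w|<1\}$ is injective. Put $f_1=f\circ\nu\circ\pi$. Fubini's theorem and \eqref{pull} give
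\begin{equation}\label{tube}
\int_V|f_1|^2\delta^N\,d\lambda\le C\|f\|_N^2 .
\end{equation}

Take a smooth function $0\le\chi_0\le1$ on $[0,\infty)$ which equals $1$ on $[0,1/8]$ and vanishes on $[1/4,\infty)$. Put $\chi=\chi_0(|g|/\delta)$. This function is locally Lipschitz, its support is contained in $V$, and $|d\chi|\le C/\delta$ almost everywhere. On the support of $d\chi$ we have $|g|\ge\delta/8$. The form
\[
v=g^{-k}f_1\,\dbar\chi=g^{-k}\,\dbar(\chi f_1)
\]
vanishes near $\tilde S$ and is $\dbar$-closed on $\Omega$. By \eqref{tube},
\[
\int_\Omega|v|^2\delta^{N+2k+2}\,d\lambda\le C\|f\|_N^2 .
\]
Apply \eqref{hor} with $\varphi=-(N+2k+2)\log\delta$. We obtain a solution of $\dbar u=v$ with
\[
\int_\Omega|u|^2\delta^{N+2k+6}\,d\lambda\le C\|f\|_N^2 .
\]
Take the solution for which this integral is minimal. It depends linearly on $f$. The function
\[
F=\chi f_1-g^ku
\]
is holomorphic on $\Omega$. Since $|g|\le1/\delta$, we have $\|F\|_{N+4k+6}\le C\|f\|_N$.

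It remains to check that $F$ descends to $X_h$. Off $S$ the mapping $\nu$ is biholomorphic, so let $x\in S$. Near $x$ on $S$ we can write $f=f_0\circ t$, where $f_0$ is holomorphic near $t(x)\in\C^{n-1}$. Since $t$ comes from $Y$, the function $f_0\circ t$ is holomorphic on a full neighbourhood of $x$ in $X$. Near each point of $\nu^{-1}(x)$ we have $\chi=1$ and $f_1=f_0\circ t$, and $u$ is holomorphic. Hence the germ of $F-f_0\circ t$ at $x$ belongs to $g^k\nu_*\OO_{X^\nu}$. By Lemma 3 (iii) it belongs to $\OO_X$. Thus $F$ is holomorphic on $X_h$ and equals $f$ on $S$. Put $E_Nf=F$. \hfill$\square$

\medskip

Theorem 1 is proved.

\section{Proof of Theorem 2}

Let $x_1\ne x_2$ be points over $y$. Since $y$ is a normal point, we may regard it as a point of $Y^\nu$. Let $Y_1$ be the connected component of $Y^\nu$ which contains $y$, and let $X_1$ be the part of $X^\nu$ over $Y_1$. It is enough to separate $x_1$ and $x_2$ by a function in $\OO(X_1)$. Indeed, extend such a function by zero to $X^\nu$, and multiply it by a global section of the conductor ideal of $Y$ which does not vanish at $y$. The product is holomorphic on $X$.

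Choose a holomorphic mapping $\iota:Y_1\to\C^l$ which is an embedding near $y$, with $\iota(y)=0$. Choose $h\in\OO(Y_1)$, $h\not\equiv0$, which vanishes at the singular points and at the points where $\iota$ is not an immersion. By Theorem DG the manifold $M=X_1\setminus\{h=0\}$ is Stein. It carries the K\"ahler form $\omega=i\partial\dbar|\iota|^2$.

Take a small neighbourhood $U$ of $y$ on which $\iota$ is an embedding, such that all points of $U\setminus\{y\}$ are log terminal and $U$ lifts to a neighbourhood $U_1$ of $x_1$. Let $\chi$ be a function with compact support in $U_1$ which equals $1$ near $x_1$ and is a smooth function of $\iota$ on $U_1$. Then $\chi=0$ near $x_2$, and $|\dbar\chi|_\omega$ is bounded. The support of $d\chi$ lies over a non-empty compact set $Q\subset U\setminus\{y\}$.

Choose $r$ so that $\mathcal K^{[r]}$ is invertible near $Q$. Choose sections $\theta_1,\dots,\theta_m$ of the dual sheaf over $Y_1$ which generate it near $Q$. In coordinates $\zeta$ at a regular point each $\theta_i$ is a holomorphic function $\theta_i(\zeta)$ times $(\partial_{\zeta_1}\wedge\dots\wedge\partial_{\zeta_n})^{\otimes r}$. The measure
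\[
\mu_0=\Bigl(\sum_i|\theta_i(\zeta)|^2\Bigr)^{-1/r}d\lambda(\zeta)
\]
does not depend on the coordinates. It has three properties.
\begin{itemize}
\item[(1)] On the regular part its density is $e^{-\psi}$ with $\psi$ plurisubharmonic. In particular the density is locally bounded from below there.
\item[(2)] It is integrable near $Q$, since the points of $Q$ are log terminal.
\item[(3)] Near $y$ we have $\omega^n\le C\mu_0$. Indeed, the pairings of the $\theta_i$ with the forms $(d\iota_{j_1}\wedge\dots\wedge d\iota_{j_n})^{\otimes r}$ are holomorphic functions on $Y_1$, hence are locally bounded.
\end{itemize}

Apply Theorem D on $M$ with $\mu=e^{-|\iota|^2}|\iota|^{-2n}\mu_0$ and $v=\dbar\chi$. The hypotheses hold by (1) and (2). We obtain $u$ with $\dbar u=\dbar\chi$ and $\int_M|u|^2\mu<\infty$. The function $f=\chi-u$ is holomorphic on $M$. By (1) it is square integrable near each regular point of $X_1$. So it extends holomorphically to the regular part of $X_1$, and by normality to $X_1$.

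Near $x_1$ and $x_2$ the function $u=\chi-f$ is therefore holomorphic, and by (3) the integral $\int|u|^2|\iota|^{-2n}\omega^n$ is finite there. By Lelong's inequality the $\omega$-volume of the part of $U$ where $|\iota|<\rho$ is at least $c\rho^{2n}$ for small $\rho$. Hence $|\iota|^{-2n}\omega^n$ is not integrable near $y$. It follows that $u(x_1)=u(x_2)=0$, so $f(x_1)=1$ and $f(x_2)=0$. \hfill$\square$

\section{Proof of the corollaries}

\noindent{\it Proof of Corollary 1.} Let $D=\{x_1,x_2,\dots\}$. Exhaust $X$ by compact sets $\emptyset=K_0\subset K_1\subset\cdots$, each contained in the interior of the next. The projection of $\widehat K_i$ lies in the $\OO(Y)$-hull of $p(K_i)$, which is compact. The intersection of this hull with the closure of $p(D)$ is a compact subset of $Y\setminus\Sigma$. By Theorem 1 (b) each $\widehat K_i$ contains only finitely many points of $D$. So the largest index $i(j)$ with $x_j\notin\widehat K_{i(j)}$ tends to infinity with $j$.

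Choose $v_j\in\OO(X)$ with $v_j(x_j)=1$ and $|v_j|<1$ on $K_{i(j)}$. By Theorem 1 (a) there is $u_j\in\OO(X)$ with $u_j(x_j)=1$ and $u_j(x_l)=0$ for $l<j$. Consider the series $\sum_jc_ju_jv_j^{m_j}$. By induction choose first $c_j$, so that the $j$-th partial sum has the prescribed value at $x_j$. Then choose $m_j$, so that the $j$-th term is at most $2^{-j}$ in modulus on $K_{i(j)}$. The sum is the required function. \hfill$\square$

\medskip

\noindent{\it Proof of Corollary 2.} Let $\tau:X\to\tilde X$ be an extension. The mapping $\tau$ is locally biholomorphic. Suppose two different points have the same image. Then disjoint neighbourhoods of these points are mapped onto the same open set. So $\tau$ identifies two different points over $Y\setminus\Sigma$, and no function in $\OO(X)$ separates them. This contradicts Theorem 1 (a). Hence $\tau$ is injective, and we regard $X$ as an open subset of $\tilde X$.

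The restriction $\OO(\tilde X)\to\OO(X)$ is surjective by assumption. It is injective since $X$ meets each irreducible component. By the open mapping theorem, for each compact set $\tilde K\subset\tilde X$ there are a compact set $K\subset X$ and a constant $C$ such that $\max_{\tilde K}|f|\le C\max_K|f|$ for all $f\in\OO(\tilde X)$. Applying this to the powers of $f$ we see that we may take $C=1$. Thus $\tilde K\cap X\subset\widehat K$. By Theorem 1 (b) the set $\tilde K\cap X$ is compact whenever $\tilde K$ lies over $Y\setminus\Sigma$. In other words, $X\setminus p^{-1}(\Sigma)$ is closed in $\tilde X\setminus q^{-1}(\Sigma)$.

Each connected component of the normalization of $\tilde X$ remains connected after the preimage of $\Sigma$ is removed. The preimage of $X$ is a non-empty open and closed subset of what remains. Hence
\[
\tilde X\setminus X\subset q^{-1}(\Sigma).
\]

Let $b$ be any point of $\tilde X$. Take a neighbourhood $U$ of $q(b)$ for which $p^{-1}(U)$ is Stein, and a Stein neighbourhood $V\subset q^{-1}(U)$ of $b$. Then $V\cap X=V\cap p^{-1}(U)$ is Stein, being the intersection of two Stein open sets. Its preimage $V'$ in the normalization $V^\nu$ is a Stein open set. The complement of $V'$ is contained in an analytic set of codimension at least two. So $V'$ is dense, and every holomorphic function on $V'$ extends to the normal space $V^\nu$.

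If $V'$ had a boundary point in $V^\nu$, then some holomorphic function on the Stein space $V'$ would be unbounded along a sequence tending to this point. This is impossible. Hence $V'=V^\nu$ and $b\in X$. Thus $\tau$ is surjective. \hfill$\square$

\medskip

\noindent{\it Proof of Corollaries 3 and 4.} A Stein domain is its own envelope of holomorphy. Conversely, by Corollary 2 a locally Stein domain is biholomorphic to any envelope of holomorphy it may have. This proves Corollary 3.

In the situation of Corollary 4, points with different projections are separated by functions from $Y$. Since $p$ is locally biholomorphic, every point of $p(X)$ satisfies the hypothesis of Theorem 2. So points with the same projection are separated as well. \hfill$\square$

\end{document}
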